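\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counterexample}
\def\d{\,\mathrm{d}}
\newcommand{\mv}{\mathbf{v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[Steady Euler flows with one eddy]{On the symmetry of steady 2D Euler flows with one eddy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A steady Euler flow in a periodic channel is known to be a shear flow if it has no eddy. We study how much of this rigidity survives when eddies are present. For flows with finitely many stagnation points, none of index zero, we prove that a single eddy per period forces a vertical axis of symmetry, with a vertical velocity of one sign in each half period. In particular, every flow with at most two stagnation points is symmetric. Nothing is assumed about the vorticity, and the stream function need not solve a semilinear equation or have a horizontal axis of symmetry. With two eddies, all symmetry can be lost. We also prove the fore--aft symmetry of solitary eddies in a strip or a half-plane, and show that no steady flow on a flat torus with finitely many stagnation points has exactly one eddy. The proofs use the pressure and the flow angle as independent variables. In these variables, a weighted distance between the flow and its mirror image is a convex function of the pressure.
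\end{abstract}

\maketitle
{\small\textbf{Keywords:} Steady Euler flows, Rigidity, Cat's eyes, Vortex pairs, Hodograph transformation.}

\section{Introduction and Main results}

A steady ideal fluid in a two-dimensional domain $D$ is described by a velocity $\mv=(v_1,v_2)$ and a pressure $P$ satisfying
\begin{equation}\label{euler}
\begin{cases}
\mv\cdot\nabla\mv=-\nabla P,\quad \nabla\cdot\mv=0&\text{in }D,\\
\mv\cdot\mathbf n=0&\text{on }\partial D,
\end{cases}
\end{equation}
where $\mathbf n$ is the unit normal. By a \emph{steady flow} we mean a solution with $\mv\in C^2(\overline D)$. Then $P\in C^2(\overline D)$ as well. We write $\mv=\nabla^\perp u=(-\partial_2u,\partial_1u)$, where $u$ is the stream function, and we let
\[
Z=\{x\in\overline D:\mv(x)=0\}
\]
be the set of stagnation points. The components of $\partial D$ are called walls.

\subsection{Symmetry in the presence of an eddy}
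Steady flows with simple streamlines share the symmetries of their domain. Hamel and Nadirashvili proved this for flows without stagnation in a strip, in the plane and in an annulus \cite{HN1,HN2,HN3}. Wang and Zhan \cite{WZ} proved that a flow in a disk with one interior stagnation point is circular. In a periodic channel, Drivas and Nualart \cite{DN} showed that laminar flows are shear flows, and Gui, Xie and Xu \cite{GXX2} showed that a flow is a shear flow exactly when it has no contractible closed streamline. Related results can be found in \cite{GPSY,GWXY,GXX1,Ruiz}.

In these theorems the conclusion is a continuous symmetry, and in a channel such a symmetry is destroyed by the first eddy. Eddies are, however, very common. Kelvin's cat's eyes bifurcate from shear flows \cite{CEW,Kelvin,LZ}, and the same configurations appear as magnetic islands in plasma physics. This leads to the following question.

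\smallskip
\emph{Does a steady flow with eddies retain any symmetry of the domain?}
\smallskip

We first consider the periodic channel
\[
D=(\R/L\Z)\times(0,h).
\]
Reflect the flow across the walls, extending $v_1$ and $P$ evenly and $v_2$ oddly. This gives a Lipschitz divergence-free field on the \emph{double} $\widehat D=(\R/L\Z)\times(\R/2h\Z)$. The \emph{index} $\ind z$ of an isolated stagnation point $z$ is the Poincar\'e index of this field at $z$. We call $z$ a \emph{center} if a punctured neighborhood of $z$ is filled by closed streamlines surrounding $z$. A point on a wall is never a center.

We use the classical fact that an isolated zero of a Lipschitz divergence-free planar field has index at most $1$, with equality exactly for centers. This follows from Bendixson's index formula \cite[Chapter VII]{Hartman}, since an area-preserving flow has no elliptic or parabolic sectors. The points of negative index are saddles, possibly degenerate or located on a wall.

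We say that a flow has \emph{one eddy} if
\begin{equation}\label{H}
Z\text{ is finite, contains exactly one center, and contains no point of index }0.\tag{H}
\end{equation}
If all stagnation points are nondegenerate, \eqref{H} just says that there is exactly one center. Our main result is the following.

\begin{theorem}\label{th1}
Let $\mv$ be a steady flow in the periodic channel satisfying \eqref{H}. Translate it so that its center lies on $\{x_1=0\}$. Then
\[
u(-x_1,x_2)=u(x_1,x_2)\quad\text{in }\overline D,
\]
and $v_2$ does not vanish in $(0,L/2)\times(0,h)$.
\end{theorem}

The theorem covers cat's eyes between opposite streams, eddies carried inside a single stream, and recirculation bubbles attached to a wall. By Galilean invariance it also applies to traveling waves. No relation $\Delta u=f(u)$ is assumed, and smooth steady flows need not satisfy one \cite{EH}. When there are at most two stagnation points, no condition on their type is needed.

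\begin{corollary}\label{cor1}
Let $\mv$ be a steady flow in the periodic channel with at most two stagnation points in $\overline D$. Then either $\mv$ is a shear flow without stagnation points, or it has exactly two stagnation points and satisfies the hypothesis and the conclusion of Theorem \ref{th1}.
\end{corollary}

\begin{example}\label{ex1}
Let $L=2\pi$, $h=\pi$ and
\[
u=\cos(\sqrt2\,x_2-2)+\varepsilon\cos x_1\sin x_2 .
\]
Since $\Delta u=-2u$, the field $\nabla^\perp u$ is a steady flow. For small $\varepsilon\ne0$ its stagnation points are one center and one saddle, both near the line $x_2=\sqrt2$. This flow has no horizontal axis of symmetry.
\end{example}

The number of eddies in Theorem \ref{th1} cannot be increased.

\begin{counterexample}
In the same channel let $u=U(x_2)+\varepsilon\phi$, where
\[
U=\sin\big(\sqrt5\,(x_2-\tfrac\pi2)\big),\qquad
\phi=\cos x_1\sin2x_2+\tfrac1{10}(\cos2x_1+\sin2x_1)\sin x_2 .
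\]
Then $\Delta u=-5u$, so $\nabla^\perp u$ is an analytic steady flow. The function $U'$ has exactly two zeros in $[0,\pi]$, namely $\frac\pi2\pm\frac{\pi}{2\sqrt5}$, and both are simple. On each of the corresponding horizontal lines, $\phi$ has exactly two critical points, both nondegenerate. For small $\varepsilon\neq0$ the flow therefore has exactly four stagnation points, two centers and two saddles, all nondegenerate.

An isometry $\sigma$ of the channel sends $x_1$ to $\pm x_1+c$ and $x_2$ to $x_2$ or $\pi-x_2$. Comparing the Fourier modes $0,1,2$ in $x_1$, we see that $u\circ\sigma=\pm u+\text{const}$ only when $\sigma$ is the identity.
\end{counterexample}

Thus a flow without eddies is invariant under all horizontal translations, a flow with one eddy is invariant under a reflection, and a flow with two eddies may have no symmetry.

Theorem \ref{th1} also describes the extremals of a recent inequality. Gui, Li, Xie and Xu \cite[Theorem 1.1]{GLXX} proved that steady flows in the periodic channel satisfy
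\begin{equation}\label{tc}
\int_{D\setminus Z}\frac{|\nabla P|^2}{|\mv|^2}\d x\ge2\pi\,(\max P-\min P),
\end{equation}
and they gave a non-shear flow for which equality holds.

\begin{corollary}\label{cor2}
Let $\mv$ be a non-shear steady flow in the periodic channel whose stagnation points are nondegenerate. Equality holds in \eqref{tc} if and only if $\mv$ has exactly one center. In particular, every such extremal has a vertical axis of symmetry.
\end{corollary}

\begin{remark}
The closest result known to us is in the recent preprint \cite{Coal}. There, a class of cat's-eye equilibria with two critical points is shown to have two reflection symmetries. Symmetry about a horizontal line is established first, and the vertical symmetry is then deduced from the trace of the solution on that line. In Theorem \ref{th1} there is in general no such line, as Example \ref{ex1} shows. For periodic water waves with one crest per period, symmetry is known when the flow has no stagnation \cite{CEWah}.
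\end{remark}

\subsection{Solitary eddies and flows on tori}
Next let $D$ be the strip $\R\times(0,h)$ or the half-plane $\R\times(0,\infty)$. The double is then $\R\times(\R/2h\Z)$ or $\R^2$, and indices are defined as before. We consider bounded flows which approach a stream at infinity:
\begin{equation}\label{far}
\liminf_{|x|\to\infty}v_1>0,\qquad \lim_{|x|\to\infty}v_2=0,\qquad \lim_{|x|\to\infty}P=P_\infty\in\R .
\end{equation}
Non-shear flows of this type in the strip are constructed in \cite{HXZ}.

\begin{theorem}\label{th2}
Let $\mv$ be a bounded steady flow in the strip or the half-plane satisfying \eqref{H} and \eqref{far}. In the half-plane, assume also that $P-P_\infty=O(|x|^{-\gamma})$ at infinity for some $\gamma>1$. Translate the flow so that its center lies on $\{x_1=0\}$. Then $u$ is even in $x_1$, and $v_2$ does not vanish in $D\cap\{x_1>0\}$.
\end{theorem}

\begin{example}
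Consider a smooth vortex pair which translates in the $x_1$-direction, at nonzero speed, through fluid at rest at infinity. Its vorticity is compactly supported and odd in $x_2$. In the moving frame, after replacing $\mv$ by $-\mv$ if necessary, the far-field assumptions hold in the upper half-plane with $\gamma=2$. So the pair is fore--aft symmetric as soon as it has one eddy in that half-plane. The vorticity may change sign there.
\end{example}

Without walls, a single eddy cannot occur.

\begin{theorem}\label{th3}
Let $\mv$ be a steady flow on a flat two-dimensional torus with finitely many stagnation points, at most one of which is a center. Then $\mv$ is a parallel shear flow without stagnation points.
\end{theorem}

The mean velocity is arbitrary in Theorem \ref{th3}. The stream function $\cos x_1+\cos x_2$ shows that two centers are possible.

\begin{remark}
Two questions remain open. We do not know whether points of index zero can be allowed in Theorems \ref{th1} and \ref{th2}. Our argument also uses that the walls are straight, and it does not treat an eddy added to a circular flow in a disk or an annulus.
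\end{remark}

\subsection{Sketch of the proof}
Symmetry theorems such as those in \cite{HN3,Ruiz,WZ} rest on moving planes or on continuous Steiner symmetrization \cite{Brock}, applied to a semilinear equation. In our setting there may be no such equation, and a periodic direction offers no starting position for a moving plane.

We work instead with the pressure and the angle $\theta$ of the velocity. They satisfy a system of Cauchy--Riemann type, which is classical in gas dynamics. The resulting elliptic equations were used for rigidity in \cite{HN2,GXX1,GLXX}, and the increase of $\theta$ along isobars underlies the proof of \eqref{tc} in \cite{GLXX}.

The first step is an index count, in the spirit of \cite{AM,CC}. It shows that under \eqref{H} the map $(P,|\theta|)$ sends each of the sets $\{v_2>0\}$ and $\{v_2<0\}$ diffeomorphically onto the \emph{same} rectangle $(\min P,\max P)\times(0,\pi)$. The two halves of the flow can then be compared at points of equal pressure and opposite angle, without knowing where the axis is.

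The use of $(P,\theta)$ as independent variables for rotational flows is also classical; see \cite{Sedov}. In the second step we write the equation in these variables as
\[
G_{pp}+H_{\theta\theta}+H=0,
\]
where $G$ and $H$ are both increasing functions of $u$. This form admits an inequality of Kato type \cite{Kato} for the difference of two solutions. The rectangle has width exactly $\pi$, and $\sin\theta$ is a positive function on $(0,\pi)$ annihilated by $\partial_\theta^2+1$. It follows that an $L^1(\sin\theta\d\theta)$ distance between the two halves is convex in $p$. This distance vanishes at both extreme pressures, so it vanishes identically.

Since the Bernoulli function need not be a function of $u$, distances are measured in the tree formed by the streamlines. This is reminiscent of the comparison of harmonic maps into trees \cite{GS}.

Section \ref{s2} contains the preliminary results. Theorem \ref{th1} is proved in Section \ref{s3}, its corollaries in Section \ref{s4}, and Theorems \ref{th2} and \ref{th3} in Section \ref{s5}.

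\section{Preliminary results}\label{s2}

Let $q=|\mv|$ and $\omega=\Delta u$, and let $B=P+q^2/2$ be the Bernoulli function. By \eqref{euler},
\begin{equation}\label{bern}
\nabla B=\omega\nabla u .
\end{equation}
Hence $B$ is constant on each streamline and on each wall. Off $Z$ we write
\[
\mv=q\tau,\qquad \tau=(\cos\theta,\sin\theta),\qquad \nu=\tau^\perp=(-\sin\theta,\cos\theta),
\]
with $\theta$ defined modulo $2\pi$. The equations \eqref{euler} give $v_1\nabla v_2-v_2\nabla v_1=\nabla^\perp P$, that is,
\begin{equation}\label{CR}
q^2\nabla\theta=\nabla^\perp P\quad\text{in }\overline D\setminus Z .
\end{equation}
On the walls we have $\partial_2P=-\mv\cdot\nabla v_2=0$.

\begin{proposition}\label{pro1}
Let $D$ be any of the domains above, and let $Z$ be finite.
\begin{itemize}
\item[(a)] If $P$ is constant, then $\mv$ is a parallel shear flow and $Z=\emptyset$.
\item[(b)] If $P$ is not constant, then $P$ has no local extremum in $\overline D\setminus Z$, and the map $(P,\theta)$ is open in $D\setminus Z$. This map is not injective in any neighborhood of a point of $D\setminus Z$ where $\nabla P=0$.
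\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{CR}, $\tau$ is constant on the connected set $D\setminus Z$. Since $\nabla\cdot\mv=0$, the field $\mv$ is constant along lines parallel to $\tau$. A stagnation point would thus lie on a line of stagnation points.

(b) By \eqref{CR}, $\nabla\cdot(q^{-2}\nabla P)=0$ in $D\setminus Z$. This is an equation $\Delta P=\mathbf b\cdot\nabla P$ with $\mathbf b\in C^1$. Fix $y\in D\setminus Z$ and regard $\zeta=x-y$ as a complex number. By the Hartman--Wintner theorem \cite{HW}, a nonconstant solution of such an equation on a connected open set satisfies
\[
\nabla P=\nabla\operatorname{Re}(a\zeta^k)+o(|\zeta|^{k-1})
\]
for some $a\ne0$ and some integer $k\ge1$. Using \eqref{CR}, we get
\[
\big(P-P(y),\ q(y)^2(\theta-\theta(y))\big)=\big(\operatorname{Re}(a\zeta^k),\ \operatorname{Im}(a\zeta^k)\big)+o(|\zeta|^k).
\]
So $(P,\theta)$ has local degree $k$ at $y$. It is therefore open, and it is not injective near $y$ if $k\ge2$. In particular $P$ has no local extremum in $D\setminus Z$. A local extremum on $\partial D\setminus Z$ is excluded by the Hopf lemma, because $\partial_2P=0$ there.
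\end{proof}

By Sard's theorem, almost every number is a regular value of $P$ on $\overline D$. Since $\nabla P=0$ on $Z$, regular values do not belong to $P(Z)$. Put
\[
\Gamma_c=\{x\in\overline D:P(x)=c\},\qquad
n(c)=\sum\ind z,
\]
where the sum runs over the stagnation points $z$ \emph{in the double} with $P(z)<c$. Thus interior stagnation points of $D$ are counted twice.

\begin{proposition}\label{pro2}
Let $D$ be the periodic channel, let $Z$ be finite, and let $c\in(\min P,\max P)$ be a regular value. Then $n(c)>0$. For each $\vartheta\in(0,\pi)$, each of the two angles $\vartheta$ and $-\vartheta$ is attained at exactly $n(c)/2$ points of $\Gamma_c$.
\end{proposition}

\begin{proof}
The set $\Gamma_c$ is a nonempty finite union of closed curves in $D$ and of arcs which meet the walls orthogonally at their endpoints. Orient it by $\nabla^\perp P$. By \eqref{CR}, the derivative of $\theta$ with respect to arclength is $|\nabla P|/q^2>0$.

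Together with its mirror image, $\Gamma_c$ forms the oriented boundary $\widehat\Gamma_c$ of $\{P<c\}$ in $\widehat D$. This is a union of closed curves along which $\theta$ increases strictly. By Poincar\'e's index theorem the total increase is $2\pi n(c)$. Hence $n(c)>0$, and every angle is attained exactly $n(c)$ times on $\widehat\Gamma_c$. If $N_\pm$ is the number of points of $\Gamma_c$ with angle $\pm\vartheta$, we conclude that
\[
N_++N_-=n(c).
\]

A closed curve of $\Gamma_c$ contributes equally to $N_+$ and $N_-$. Along an arc, $\theta$ increases from one multiple of $\pi$ to another, so the arc contributes $\frac12(\cos\theta_{\rm initial}-\cos\theta_{\rm terminal})$ to $N_+-N_-$.

The endpoints of the arcs are the endpoints of the \emph{wall intervals}, by which we mean the components of $\partial D\cap\{P<c\}$ that are not entire walls. We claim that
\begin{equation}\label{wall}
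\begin{gathered}
\text{each wall interval has one initial and one terminal endpoint,}\\
\text{and $v_1$ has the same sign at both.}
\end{gathered}
\end{equation}
The first assertion holds because $\nabla^\perp P=(0,\partial_1P)$ on the wall, and $\partial_1P$ has opposite signs at the two endpoints. For the second, suppose that the interval contained a stagnation point $z$. On the whole wall we would then have $P\le B=B(z)=P(z)<c$, contrary to the definition of a wall interval. This proves \eqref{wall}. The contributions of the endpoints therefore cancel in pairs, and $N_+=N_-$.
\end{proof}

By \eqref{CR}, the Jacobian of $(P,\theta)$ is $|\nabla P|^2/q^2$. Where it is positive we may use $(p,\theta)=(P,\theta)$ as $C^2$ coordinates. We write $X(p,\theta)$ for the inverse map, and regard $u$ and $q$ as functions of $(p,\theta)$. For two functions of these variables, set
\[
\LL(G,H)=G_{pp}+H_{\theta\theta}+H .
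\]

\begin{proposition}\label{pro3}
In these coordinates,
\begin{equation}\label{dX}
X_p=-\frac{u_\theta}{q^3}\,\tau-\frac{u_p}{q}\,\nu,\qquad
X_\theta=qu_p\,\tau-\frac{u_\theta}{q}\,\nu .
\end{equation}
Suppose moreover that $B=b(u)$ in the coordinate patch, where $b$ is continuous, and that $b(s)>p$ for all $s$ between $0$ and $u(p,\theta)$, endpoints included. Then
\begin{equation}\label{GH}
G=\int_0^{u}\big(2b(s)-2p\big)^{1/2}\d s,\qquad
H=\int_0^{u}\big(2b(s)-2p\big)^{-3/2}\d s
\end{equation}
satisfy $\LL(G,H)=0$.
\end{proposition}

\begin{proof}
Since $\nabla u=-q\nu$, we have $X_p\cdot\nu=-u_p/q$ and $X_\theta\cdot\nu=-u_\theta/q$. By \eqref{CR}, $X_p=\nabla P/|\nabla P|^2$ and $X_\theta=q^2X_p^\perp$. These relations give \eqref{dX}. Comparing the $\tau$-components of $X_{p\theta}$ and $X_{\theta p}$, we obtain
\begin{equation}\label{hod}
(qu_p)_p-\frac{u_p}{q}+\Big(\frac{u_\theta}{q^3}\Big)_\theta=0 .
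\end{equation}
Now $q=(2b(u)-2p)^{1/2}$. Hence $H_\theta=u_\theta/q^3$, and
\[
G_p=qu_p-\int_0^u\big(2b(s)-2p\big)^{-1/2}\d s,\qquad
G_{pp}=(qu_p)_p-\frac{u_p}{q}-H .
\]
So \eqref{hod} is the equation $\LL(G,H)=0$.
\end{proof}

The next lemma is a variant of Kato's inequality.

\begin{lemma}\label{le1}
Let $W,A\ge0$ be locally Lipschitz on an open set $O$ of the $(p,\theta)$-plane, with $A=0$ wherever $W=0$. Suppose that on each compact subset of $O$ there is a constant $C$ with
\begin{equation}\label{cross}
W_\theta A_\theta\ge-CW\quad\text{a.e.}
\end{equation}
If $\LL(W,A)\ge0$ in the sense of distributions in $\{W>0\}$, then the same holds in $O$.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(O)$ and $\eta_\varepsilon(t)=\min\{1,(t/\varepsilon-1)_+\}$. The function $\varphi\,\eta_\varepsilon(W)$ is nonnegative and Lipschitz, with compact support in $\{W>0\}$. Using it as a test function gives
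\begin{align*}
\int\eta_\varepsilon(W)\,(A\varphi-W_p\varphi_p-A_\theta\varphi_\theta)
&\ge\frac1\varepsilon\int_{\{\varepsilon<W<2\varepsilon\}}\varphi\,(W_p^2+W_\theta A_\theta)\\
&\ge-2C\int_{\{\varepsilon<W<2\varepsilon\}}\varphi .
\end{align*}
The last term tends to zero with $\varepsilon$. The functions $A$, $\nabla A$ and $\nabla W$ vanish a.e. on $\{W=0\}$. So the left side tends to $\langle\LL(W,A),\varphi\rangle$.
\end{proof}

\begin{lemma}\label{le2}
Let $W,A\ge0$ be continuous on $(p_0,p_1)\times(0,\pi)$, with $\LL(W,A)\ge0$ in the sense of distributions. Assume that
\begin{itemize}
\item[(i)] $W+A\le m(p)$ for some $m\in L^1_{\rm loc}(p_0,p_1)$;
\item[(ii)] for a.e. $p$, $A(p,\theta)\to0$ as $\theta\to0$ and as $\theta\to\pi$;
\item[(iii)] $K(p):=\int_0^\pi W(p,\theta)\sin\theta\d\theta\to0$ as $p\to p_0$ and as $p\to p_1$.
\end{itemize}
Then $W\equiv0$.
\end{lemma}

\begin{proof}
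Fix $0\le\chi\in C_c^\infty(p_0,p_1)$, and put
\[
w(\theta)=\int W\chi''\d p,\qquad \alpha(\theta)=\int A\chi\d p .
\]
By (i), (ii) and dominated convergence, these functions are bounded and continuous, and $\alpha(0+)=\alpha(\pi-)=0$. They satisfy $\alpha''+\alpha+w\ge0$ in the sense of distributions.

Let $y$ solve $-y''=\alpha+w$ with $y(0)=y(\pi)=0$. Then $\alpha-y$ is convex and vanishes at both endpoints, so $\alpha\le y$. Therefore
\[
\int_0^\pi\alpha\sin\theta\d\theta\le\int_0^\pi y\sin\theta\d\theta
=-\int_0^\pi y''\sin\theta\d\theta=\int_0^\pi(\alpha+w)\sin\theta\d\theta .
\]
Thus $\int K\chi''\d p=\int_0^\pi w\sin\theta\d\theta\ge0$, and $K$ agrees a.e. with a convex function. Since $K\ge0$, (iii) gives $K=0$ a.e. The conclusion follows from the continuity of $W$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s3}

Let $z_0$ be the center and let $S=Z\setminus\{z_0\}$. All points of $S$ have negative index. Since $Z\ne\emptyset$, the pressure is not constant, by Proposition \ref{pro1}. Set
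\[
p_0=\min P,\qquad p_1=\max P,\qquad \RR=(p_0,p_1)\times(0,\pi),
\]
and let $V_\pm=\{x\in D:\pm v_2(x)>0\}$. On $V_\pm$ we choose the angle so that $\pm\theta\in(0,\pi)$.

\subsection{The hodograph maps}

\begin{lemma}\label{le3}
We have $\{P=p_0\}=\{z_0\}$ and $\{P=p_1\}=S$. The two maps $(P,\pm\theta):V_\pm\to\RR$ are $C^2$ diffeomorphisms.
\end{lemma}

\begin{proof}
In the double, the only points of positive index are $z_0$ and its mirror image. Hence $n(c)\le2$, with equality only if $P(z_0)<c$ and $P\ge c$ on $S$. By Proposition \ref{pro2}, $n(c)$ is positive and even. So $n(c)=2$ for every regular value $c\in(p_0,p_1)$. It follows that $P(z_0)=p_0$ and that $P=p_1$ on $S$. By Proposition \ref{pro1}(b), the extreme values are attained nowhere else. In particular $(P,\pm\theta)$ maps $V_\pm$ into $\RR$.

By Proposition \ref{pro2}, each $(c,\vartheta)\in\RR$ with $c$ regular has exactly one preimage in $V_\pm$, and these points are dense in $\RR$. The map is open, so if some value had two preimages, all nearby values would too. The map is thus injective. Proposition \ref{pro1}(b) then gives $\nabla P\ne0$ in $V_\pm$, so the Jacobian does not vanish.

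It remains to see that the image is closed in $\RR$. Suppose that the images of points $x_k\in V_\pm$ converge to $(p,\vartheta)\in\RR$. Any limit point $x$ of $(x_k)$ has $P(x)=p$, so $x\notin Z$. The angle at $x$ is $\pm\vartheta$, and hence $x\in V_\pm$.
\end{proof}

Let $X_\pm:\RR\to V_\pm$ be the inverse maps. At the point $X_\pm(p,\theta)$ the pressure is $p$ and the angle is $\pm\theta$. The operator $\LL$ is invariant under $\theta\mapsto-\theta$, so the second part of Proposition \ref{pro3} applies to both maps.

\begin{lemma}\label{le4}
Let $p\in(p_0,p_1)$ be a regular value. As $\theta\to0$, the points $X_+(p,\theta)$ and $X_-(p,\theta)$ converge, and their limits either coincide or lie on the same wall. The same holds as $\theta\to\pi$.
\end{lemma}

\begin{proof}
The map $X_+(p,\cdot)$ parametrizes a subarc of $\Gamma_p$ in the positive direction. As $\theta\to0$ it converges to a point $a\in\Gamma_p$ with angle $0$.

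If $a\in D$, the points of $\Gamma_p$ just before $a$ have small negative angles. By Lemma \ref{le3} they are the points $X_-(p,\theta)$ with $\theta$ small. So $X_-(p,0+)=a$.

If $a$ lies on a wall, it is the initial point of an arc. By \eqref{wall}, the same wall contains a terminal point $a'$ with angle $0$. The points just before $a'$ have small negative angles, so $X_-(p,0+)=a'$.

For $\theta\to\pi$ the argument is the same, with the order along $\Gamma_p$ reversed.
\end{proof}

\subsection{The tree of streamlines}
The indices on the torus $\widehat D$ add up to zero, so the negative ones add up to $-2$. Hence $S$ consists of one interior point, of one wall point, or of two wall points of index $-1$.

By the reflection symmetry, the angle changes by $\pi\ind z$ along a small semicircle around a wall point $z$. So $v_1$ changes sign along the wall at $z$ exactly when $\ind z$ is odd. Each wall carries an even number of sign changes. In the third case the two points therefore lie on the same wall.

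In every case, $S$ is contained in a single connected component $\Sigma$ of a level set of $u$ in $\overline D$. We normalize $u=0$ on $\Sigma$.

\begin{lemma}\label{le5}
We have $B=p_1$ on $\Sigma$. On each connected component $U$ of $\overline D\setminus\Sigma$, the function $u$ has a constant strict sign, its level sets are connected, and $|u|$ ranges over an interval with left endpoint $0$. Moreover $B=b_U(|u|)$ in $U$, where $b_U$ is Lipschitz and $b_U(0)=p_1$.
\end{lemma}

\begin{proof}
Each component of $\Sigma\setminus S$ is a streamline. Its closure meets $S$, since otherwise it would be open and closed in $\Sigma$. Hence $B=p_1$ on it.

A component of a level set of $u$ which meets $U$ lies in $U$. It is either $\{z_0\}$ or a closed streamline, possibly a wall. In both cases it has arbitrarily small neighborhoods which are unions of such components, with $u$ taking different values on different ones. So the space of these components is a connected one-dimensional manifold, possibly with boundary, on which $u$ is locally injective. It is therefore an interval on which $u$ is strictly monotone.

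A compact subinterval corresponds to a compact subset of $U$. Thus points of $U$ approaching $\Sigma$ leave every compact subinterval, and $u\to0$ at an open end of the interval. This proves the assertions about $u$. By \eqref{bern}, $B=b_U(|u|)$ with $|b_U'|\le\max|\omega|$, and $b_U(0)=p_1$ by continuity.
\end{proof}

For each $U$ take the interval $\{0\}\cup|u|(U)$, and glue these intervals at $0$. We obtain a star-shaped tree $\T$, with its length metric $d$. Define $\ell:\overline D\to\T$ by sending $\Sigma$ to $0$, and $x\in U$ to the point $|u(x)|$ on the leg of $U$.

The map $\ell$ is Lipschitz, because any path between two different components $U$ crosses $\Sigma$. It is constant on each wall. Both $u$ and $B$ are functions of $\ell$, and we write $B=b\circ\ell$, where $b$ is Lipschitz on $\T$.

Let $I\subset(p_0,p_1)$ be compact, and put
\begin{equation}\label{delta}
\delta_I=\inf\{B(x)-p:\ p\in I,\ x\in\overline D,\ P(x)\ge p\}.
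\end{equation}
We have $B-p=(P-p)+q^2/2$, and no stagnation point has its pressure in $I$. So $\delta_I>0$ by compactness. We claim that
\begin{equation}\label{pos}
b\ge p+\delta_I\quad\text{on the segment from $0$ to $\ell(X_\pm(p,\theta))$,}\qquad (p,\theta)\in I\times(0,\pi).
\end{equation}
Indeed, the curve $p'\mapsto X_\pm(p',\theta)$, $p\le p'<p_1$, lies in $\{P\ge p\}$. It approaches $S$ as $p'\to p_1$, by Lemma \ref{le3}. Its image under $\ell$, together with $0=\ell(S)$, is connected and hence contains the segment. This proves \eqref{pos}.

\subsection{Comparison of the two halves}
For $(p,\theta)\in\RR$, let $J(p,\theta)$ be the segment of $\T$ which joins $\ell(X_+(p,\theta))$ to $\ell(X_-(p,\theta))$. Integrating with respect to length, define
\[
W(p,\theta)=\int_{J(p,\theta)}(2b-2p)^{1/2}\d s,\qquad
A(p,\theta)=\int_{J(p,\theta)}(2b-2p)^{-3/2}\d s .
\]
By \eqref{pos}, these functions are well defined and locally Lipschitz. For $p\in I$, both are bounded above and below by constant multiples of the length $|J(p,\theta)|$, uniformly in $\theta$.

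\begin{lemma}\label{le6}
We have $\LL(W,A)\ge0$ in $\RR$ in the sense of distributions.
\end{lemma}

\begin{proof}
Let $G_\pm$ and $H_\pm$ be the integrals of $(2b-2p)^{1/2}$ and $(2b-2p)^{-3/2}$ over the segment from $0$ to $\ell(X_\pm)$. Near a point where $X_\pm\notin\Sigma$, they agree with the functions \eqref{GH} up to a common sign. So $\LL(G_\pm,H_\pm)=0$ there.

We first prove the inequality near a point where $W>0$. If neither $X_+$ nor $X_-$ lies on $\Sigma$, then locally
\begin{equation}\label{signs}
(W,A)=\epsilon_+(G_+,H_+)+\epsilon_-(G_-,H_-)
\end{equation}
with constant signs $\epsilon_\pm$. Thus $\LL(W,A)=0$.

Otherwise exactly one of the two points lies on $\Sigma$. Say $X_+\in\Sigma$, and $X_-$ belongs to the component $U$. Since $\nabla u(X_+)\ne0$, near $X_+$ the set $\Sigma$ is the curve $\{u=0\}$, and $B$ is a function of $u$. Let $(G,H)$ be the corresponding functions \eqref{GH}. Then $\LL(G,H)=0$, both functions have the sign of $u$, and $(G_+,H_+)=(|G|,|H|)$. The sign of $u$ is constant on $U$, so at most one side of the curve lies in $U$. There are two possibilities.
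\begin{itemize}
\item One side lies in $U$. Then locally $(W,A)=(G_-,H_-)-\epsilon(G,H)$, where $\epsilon$ is the sign of $u$ in $U$. Hence $\LL(W,A)=0$.
\item Neither side lies in $U$. Then locally $(W,A)=(G_-,H_-)+(|G|,|H|)$. Since $G_\theta H_\theta=u_\theta^2/q^2\ge0$, Lemma \ref{le1} gives $\LL(|G|,|H|)\ge0$. Hence $\LL(W,A)\ge0$.
\end{itemize}

So the inequality holds in $\{W>0\}$. By Lemma \ref{le1}, it remains to check \eqref{cross} on this set, since $W_\theta=0$ a.e. elsewhere. The sets $X_\pm^{-1}(\Sigma)$ have measure zero, so we may use \eqref{signs}. With $s_\pm=|u\circ X_\pm|$ and $q_\pm=q\circ X_\pm$, we find
\[
W_\theta=\sum_\pm\epsilon_\pm q_\pm\,\partial_\theta s_\pm,\qquad
A_\theta=\sum_\pm\epsilon_\pm q_\pm^{-3}\,\partial_\theta s_\pm .
\]
Consequently
\[
A_\theta=q_+^{-4}W_\theta+\epsilon_-q_-\big(q_-^{-4}-q_+^{-4}\big)\partial_\theta s_- .
\]
On compact subsets of $\RR$, the functions $q_\pm$ are bounded away from zero and
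\[
|q_+^2-q_-^2|=2\,|b(\ell(X_+))-b(\ell(X_-))|\le C|J|\le C'W .
\]
Thus $A_\theta=q_+^{-4}W_\theta+O(W)$. As $W_\theta$ is locally bounded, \eqref{cross} follows.
\end{proof}

\subsection{End of the proof}
We apply Lemma \ref{le2} to $W$ and $A$. Condition (i) holds because $|J|$ is bounded. Condition (ii) follows from Lemma \ref{le4}, since $\ell$ is continuous and constant on each wall. By Lemma \ref{le3}, the points $X_\pm(p,\theta)$ approach $z_0$ as $p\to p_0$ and approach $S$ as $p\to p_1$, uniformly in $\theta$. In both cases $|J|\to0$ uniformly. Since $W\le C|J|$ on all of $\RR$, condition (iii) holds.

We conclude that $W\equiv0$, that is, $\ell\circ X_+=\ell\circ X_-$. Hence
\[
u\circ X_+=u\circ X_-,\qquad q\circ X_+=q\circ X_-\qquad\text{in }\RR .
\]
Denote these common functions by $u$ and $q$, and let $M=\operatorname{diag}(-1,1)$. Let $(\tau,\nu)$ be the frame with angle $\theta$. The frame with angle $-\theta$ is then $(-M\tau,M\nu)$. Replacing $\theta$ by $-\theta$ in \eqref{dX}, we obtain
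\begin{align*}
\partial_pX_-&=-\frac{u_\theta}{q^3}M\tau-\frac{u_p}{q}M\nu=M\,\partial_pX_+,\\
\partial_\theta X_-&=qu_p\,M\tau-\frac{u_\theta}{q}M\nu=M\,\partial_\theta X_+ .
\end{align*}
Since $\RR$ is connected, $X_-=\sigma\circ X_+$, where $\sigma(x)=(a_1-x_1,\,x_2+a_2)$ for some constants $a_1,a_2$. The two limits in Lemma \ref{le4} have the same height, so $a_2=0$. Thus $\sigma$ is a reflection of the channel. It exchanges $V_+$ and $V_-$, and $u\circ\sigma=u$ on $V_+\cup V_-$. This set is dense in $D$, because $\theta$ is an open map on $D\setminus Z$. Therefore $u\circ\sigma=u$ in $\overline D$.

The unique center is fixed by $\sigma$. After the translation in the statement, we thus have $\sigma(x)=(-x_1,x_2)$, and $v_2=\partial_1u$ vanishes on the lines $x_1=0$ and $x_1=L/2$. The connected set $V_+$ lies in one of the two half cells bounded by these lines, and $V_-$ lies in the other. So $v_2$ does not change sign in either half cell.

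There is at most one interior stagnation point besides $z_0$, and it is also fixed by $\sigma$. The open half cells therefore contain no stagnation point. A zero of $v_2$ in one of them would be a local extremum of $\theta$, which is impossible for an open map. This finishes the proof of Theorem \ref{th1}.\qed

\section{Proofs of Corollaries \ref{cor1} and \ref{cor2}}\label{s4}

\subsection{Proof of Corollary \ref{cor1}}
If $P$ is constant, Proposition \ref{pro1}(a) gives the first alternative. Otherwise $n(c)>0$ for some $c$, by Proposition \ref{pro2}, so one of the stagnation points is a center. The indices on $\widehat D$ add up to zero. Hence there is a second stagnation point, and its index is negative. So \eqref{H} holds and Theorem \ref{th1} applies.\qed

\subsection{Proof of Corollary \ref{cor2}}
The set $Z$ is finite and $P$ is not constant. The integrand in \eqref{tc} is the Jacobian of $(P,\theta)$. By the area formula and Proposition \ref{pro2},
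\[
\int_{D\setminus Z}\frac{|\nabla P|^2}{|\mv|^2}\d x=\pi\int_{\min P}^{\max P}n(c)\d c ,
\]
and $n(c)\ge2$ a.e. So equality in \eqref{tc} means that $n(c)=2$ a.e. There is always at least one center. If there is exactly one, then $n(c)\le2$ and equality holds.

Suppose there are two centers $z$ and $z'$, with $P(z')\le P(z)$. At $z$ we have $\nabla^2P=-(\nabla\mv)^2=(\det\nabla\mv)\,\mathrm{Id}$, which is positive definite. For regular $c$ slightly larger than $P(z)$, the set $\Gamma_c$ therefore contains a small closed curve around $z$, on which all angles are attained. It also contains another component, because $P(z')<c$. In the notation of Proposition \ref{pro2}, $n(c)=N_++N_->2$ for these $c$. So \eqref{tc} is strict.\qed

\section{Proofs of Theorems \ref{th2} and \ref{th3}}\label{s5}

\subsection{Proof of Theorem \ref{th2}}
We follow Section \ref{s3}, and treat each place where the compactness of $\overline D$ was used. The functions $P$ and $B$ are bounded. Put $p_0=\inf P$ and $p_1=\sup P$.

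\smallskip
\emph{Step 1: The count.} Near infinity $v_1>0$, so the angle is single-valued there. Hence the indices on the double add up to zero. For a regular value $c\ne P_\infty$ in $(p_0,p_1)$, the set $\Gamma_c$ is compact. The increase of $\theta$ along $\widehat\Gamma_c$ is again $2\pi n(c)$, since the boundary of a large truncation contributes nothing.

Close each wall into a circle by adding a point at infinity, at which $P=P_\infty$ and the angle is $0$. Then \eqref{wall} holds with the same proof. So Proposition \ref{pro2} is valid for regular $c\ne P_\infty$.

\smallskip
\emph{Step 2: The hodograph maps.} As before, $n(c)=2$ for these $c$, and $\{P=p_0\}=\{z_0\}$, $\{P=p_1\}=S$. The angle tends to $0$ at infinity. A sequence in $V_\pm$ whose images converge in $\RR$ is therefore bounded. Thus Lemma \ref{le3} holds, and Lemma \ref{le4} holds for regular $p\ne P_\infty$.

We claim that $p_0<P_\infty<p_1$. If not, the points of the double where $P=P_\infty$ form a finite set of stagnation points, with total index $2$ or $-2$. Let $N$ be a union of small disjoint disks centered at these points. For a regular value $c\in(p_0,p_1)$ close to $P_\infty$, the set $\widehat\Gamma_c$ misses $\partial N$, and $\theta$ increases by $4\pi$ along $\widehat\Gamma_c\cap N$. But $\widehat\Gamma_c$ also has points outside $N$, because $c$ lies between $P_\infty$ and the values of $P$ on $\partial N$. This gives $n(c)>2$, a contradiction.

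It follows that $X_\pm(p,\theta)$ approaches $z_0$ as $p\to p_0$, and $S$ as $p\to p_1$, uniformly in $\theta$.

\smallskip
\emph{Step 3: The tree.} The total index is zero and each wall carries an even number of sign changes of $v_1$. So $S$ again lies in one component $\Sigma$ of a level set, on which we take $u=0$.

By \eqref{far}, $\partial_2u$ is bounded above by a negative constant outside a large half-disk or box. In the strip let $Q=\{x\in\overline D:|x_1|\le r\}$ with $r$ large. In the half-plane let $Q=\{x\in\overline D:|x_1|\le r,\ u(x)\ge-t\}$, with $r$ large and then $t$ large. The set $Q$ is compact. Each point of its vertical sides is continued to infinity by a level curve which is a graph over $x_1$. In the strip these graphs fill the complement of $Q$. In the half-plane the remaining region $\{u<-t\}$ is filled by entire graphs, one for each value of $u$.

The proof of Lemma \ref{le5} applies in $Q$. The only change is that a level component may be an arc ending transversally on the vertical sides, and such an arc also has small neighborhoods filled by level components. The graphs outside $Q$ do not join different level components of $Q$. So we obtain $\T$, $\ell$ and $b$ as before, except that in the half-plane one leg is infinite. The function $b$ is bounded. It is Lipschitz on bounded subsets of $\T$, because the corresponding streamlines all meet a compact set.

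The constant \eqref{delta} is still positive, since $q$ is bounded below near infinity. Hence \eqref{pos} and Lemma \ref{le6} remain valid.

\smallskip
\emph{Step 4: Conclusion.} For $p\in I$ we have
\[
W+A\le C_I|J|\le C_I\big(|u(X_+)|+|u(X_-)|\big).
\]
In the strip $u$ is bounded. In the half-plane $|u(x)|\le C(1+|x|)$, and the decay of the pressure gives
\[
|X_\pm(p,\theta)|\le C\big(1+|p-P_\infty|^{-1/\gamma}\big).
\]
The right side is locally integrable in $p$, because $\gamma>1$. So condition (i) of Lemma \ref{le2} holds in both cases. Conditions (ii) and (iii) follow from Step 2, as in Section \ref{s3}. Therefore $W\equiv0$. The end of the proof of Theorem \ref{th1} now applies, with the two sides of the line $x_1=0$ in place of the two half cells.\qed

\subsection{Proof of Theorem \ref{th3}}
Let $D$ be the torus, and suppose that $P$ is not constant. For a regular value $c$, the set $\Gamma_c$ is a union of closed curves along which $\theta$ increases strictly. The total increase is $2\pi$ times the sum of the indices in $\{P<c\}$, and this sum is at most $1$. So every angle is attained at most once on $\Gamma_c$.

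By Proposition \ref{pro1}(b), the map
\[
(P,\theta):D\setminus Z\to\R\times(\R/2\pi\Z)
\]
is open. Regular values are dense, so it is injective. It thus embeds $D\setminus Z$ in a cylinder, and hence in the plane. But $D\setminus Z$ contains two simple closed curves which cross exactly once, and this is impossible in the plane by the Jordan curve theorem. Therefore $P$ is constant, and Proposition \ref{pro1}(a) gives the result.\qed

\end{document}
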